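\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lma}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\newcommand{\T}{\mathcal{T}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\bmj}{b_{\mu_j}}
\newcommand{\bgj}{b_{\gamma_j}}
\newcommand{\bgk}{b_{\gamma_k}}

\title{A short proof of the convergence rates of local linear mean and
covariance estimators for high-dimensional functional data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Petersen (2024) gave $L^2$ and uniform rates for local linear estimators of the
mean and covariance functions of $p$ discretely observed curves, where $p$
diverges with the sample size $n$ and the weights and numbers of observations
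are arbitrary. This paper derives all four rates from two short lemmas. The
only concentration result they quote is Bernstein's inequality for real random
variables. The main simplification is that the local design matrix is bounded
from below by counting observations in cells, and is never compared with its
expectation. The $L^2$ rate for the mean is proved under exactly the original
hypotheses. The other three original statements omit a nondegeneracy condition
that their proofs require, and examples show that they can fail when $p$ grows
very slowly. They are proved here under a weaker form of that condition. It is
automatic when $p$ grows at least like a power of $n$ and the bandwidths decay
no faster than a power of $n$.
\end{abstract}

\noindent\emph{Keywords:} Bernstein's inequality, Functional data,
High-dimensional data, Local linear smoothing, Lower tail bounds.

\noindent\emph{2020 MSC:} Primary 62G20, Secondary 62G08, 62R10.

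\section{Introduction}\label{sec:intro}

Many procedures for multivariate functional data begin by smoothing noisy,
irregularly timed measurements into mean and covariance estimates. For one
curve per subject, the accuracy of local linear smoothers across sparse and
dense sampling was determined by Li and Hsing \cite{LH} and, for general
weights, by Zhang and Wang \cite{ZW}. Petersen \cite{P} extended this theory to
a diverging number $p$ of curves. The four theorems of that paper bound the
largest error among the mean estimates and among the covariance estimates, each
in the $L^2$ and the uniform metric. Its division into observational regimes
then follows by inserting particular weights and bandwidths.

The proofs in \cite{P} rest on eleven lemmas. Each estimator is written as a
ratio of determinants, and every entry of the local design matrix is shown to
be uniformly close to its expectation. For the mean this uses an inequality of
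Marcus and Zinn \cite{MZ} for weighted empirical processes. For the covariance
it takes a two-parameter extension of that inequality, proved by repeated
symmetrization. The numerators are treated by exponential inequalities in
Hilbert space \cite{Bosq}. The closest other work is that of Guo, Li, Qiao and
Wang \cite{GLQW}. They assume sub-Gaussian processes, a bounded number of times
per curve in each short interval and, in the dense case, comparable weights and
numbers of observations. Their results therefore do not contain those of
\cite{P}.

This paper gives one elementary argument for all four theorems. It has three
parts.
\begin{enumerate}
\item Mean and covariance estimation are treated as the same regression problem
with independent clusters, in dimension one or two.
\item The design matrix is a sum of positive semidefinite terms, so terms may be
discarded when bounding it from below. It is well conditioned at every location
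as soon as each cell of one fixed grid receives half of its expected weight.
This is a lower tail event for a nonnegative sum, which second moments control.
\item The numerator is bounded at a single location by Bernstein's inequality.
Integrating that bound gives the $L^2$ rate, and applying it on a net gives the
uniform rate.
\end{enumerate}
No empirical process inequality, symmetrization, Hilbert space inequality or
determinant expansion is needed, and no result of \cite{P} is used.

The scope of the result is as follows, with numbering as in the arXiv version
of \cite{P}. Theorem~1 is proved as stated there. So are Theorems~2 and~4
whenever $p$ is at least a positive power of $n$, and also whenever the
asserted rate tends to zero. So is Theorem~3 whenever $p$ is at least a
positive power of $n$ and the asserted rate is bounded. Without some
restriction, Theorems~2--4 of \cite{P} are false
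(Proposition~\ref{prop:fail}). They are therefore stated below with two
explicit conditions, E1 and E2. These cover the cases just listed, as well as
every case in which the bounds of \cite{P} control the denominators
(Remark~\ref{rem:weaker}).

The ingredients have precedents. The moment bound for one subject's
contribution and the use of a fine net follow \cite{P}. Bounds in norm are
derived from pointwise ones in \cite{GLQW}, and the matrix form of the
estimator is standard \cite[Section~1.6]{Tsy}. Deducing stability of a local
polynomial fit from well-spread points is familiar in moving least squares
\cite{Wen}; see \cite{TAS} for random points. That a smallest eigenvalue can be
bounded without two-sided concentration is the theme of \cite{KM}. The lower
tail estimate is that of \cite{Mau}, and the reduction of pairs to independent
terms is the device of \cite[Section~5]{Hoe}. Both are proved below in the form
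needed.

Section~\ref{sec:methods} sets out the model and the estimators.
Sections~\ref{sec:mean} and~\ref{sec:cov} state the results for means and
covariances, and Section~\ref{sec:disc} comments on them. The whole proof of
the four theorems is in Sections~\ref{ss:common}--\ref{ss:proofs}. The
counterexamples, on which that proof does not depend, are in
Section~\ref{ss:examples}.

\section{Methodology}\label{sec:methods}

The setting is that of \cite{P}, and the assumptions labelled A--D carry the
same labels there. Let $p\to\infty$ with $\log(p)/n\to0$. Subject
$i\in\{1,\ldots,n\}$ has jointly measurable random curves
$X_{i1},\ldots,X_{ip}$ on compact intervals $\T_1,\ldots,\T_p$. Write
$\mu_j(t)=E\{X_{ij}(t)\}$, $U_{ij}=X_{ij}-\mu_j$ and
$\gamma_{jk}(s,t)=E\{U_{ij}(s)U_{ik}(t)\}$. One observes random times
$T_{ij\ell}\in\T_j$ and
\[
Y_{ij\ell}=\mu_j(T_{ij\ell})+U_{ij}(T_{ij\ell})+\epsilon_{ij\ell},
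\qquad \ell\in\{1,\ldots,N_{ij}\}.
\]
The errors are centered. The counts $N_{ij}\ge1$ are deterministic and may
depend on $n$.

Put $K_b(\cdot)=b^{-1}K(\cdot/b)$. Given positive weights with
$\sum_iw_{ij}N_{ij}=1$, the estimate $\hat\mu_j(t)$ is the intercept $\beta_0$
of the minimizer of
\[
\sum_{i=1}^n w_{ij}\sum_{\ell=1}^{N_{ij}}K_{\bmj}(T_{ij\ell}-t)
\{Y_{ij\ell}-\beta_0-\beta_1(T_{ij\ell}-t)\}^2 .
\]
As in the covariance theorems of \cite{P}, raw covariances are centered at the
true means:
$Z_{ijk\ell m}=\{Y_{ij\ell}-\mu_j(T_{ij\ell})\}\{Y_{ikm}-\mu_k(T_{ikm})\}$.
Given the index sets $\I_{ijk}$ specified below and positive weights with
$\sum_iv_{ijk}|\I_{ijk}|=1$, the estimate $\hat\gamma_{jk}(s,t)$ is the
intercept of the minimizer of
\[
\sum_{i=1}^n v_{ijk}\!\!\sum_{(\ell,m)\in\I_{ijk}}\!\!
K_{\bgj}(T_{ij\ell}-s)K_{\bgk}(T_{ikm}-t)
\{Z_{ijk\ell m}-\beta_0-\beta_1(T_{ij\ell}-s)-\beta_2(T_{ikm}-t)\}^2 .
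\]
The $L^2$ and supremum norms over the whole domain of a function are written
$\|\cdot\|_2$ and $\|\cdot\|_\infty$. On every event on which an error bound is
proved, the minimizer will be unique at all points of the domain. Two
conditions on the kernel are used.
\begin{itemize}
\item[A1] $K$ is a symmetric probability density of bounded variation,
supported on $[-1,1]$.
\item[A2] $K$ is Lipschitz on $\mathbb{R}$.
\end{itemize}

\subsection{Observational Designs}

In the \emph{fully random} (FR) design, all times are independent and
$T_{ij\ell}$ has density $f_j$. In the \emph{simultaneous random} (SR) design,
the curves of a subject are measured at the same times, which are independent
over $(i,\ell)$ with a common density. Domains, densities, counts, weights and
bandwidths then do not depend on $j$ or $k$.

Call the pair $(j,k)$ \emph{separate} if the design is FR and $j\ne k$, and
\emph{shared} otherwise. For a separate pair, $\I_{ijk}$ consists of all
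$(\ell,m)$ with $\ell\le N_{ij}$ and $m\le N_{ik}$. For a shared pair, those
with $\ell=m$ are removed.

The rates involve four numbers for each estimate. For $\hat\mu_j$ they are
\[
h_j=\bmj,\quad \bar w_j=\max_iw_{ij}N_{ij},\quad
q_j=\sum_iw_{ij}^2N_{ij}(\bmj^{-1}+N_{ij}-1),\quad
\omega_j^2=\sum_iw_{ij}^2N_{ij}.
\]
For $\hat\gamma_{jk}$, let $h_{jk}=\bgj\bgk$ and
$\bar v_{jk}=\max_iv_{ijk}|\I_{ijk}|$. If the pair is separate, let
\begin{align*}
q_{jk}&=\sum_iv_{ijk}^2N_{ij}N_{ik}(\bgj^{-1}+N_{ij}-1)(\bgk^{-1}+N_{ik}-1),\\
\omega_{jk}^2&=\max\Big(\sum_iv_{ijk}^2N_{ij}^2N_{ik},\
\sum_iv_{ijk}^2N_{ij}N_{ik}^2\Big).
\end{align*}
If it is shared, let
\begin{align*}
q_{jk}&=\sum_iv_{ijk}^2N_{ij}(N_{ij}-1)
\{\bgj^{-2}+2\bgj^{-1}(N_{ij}-2)+(N_{ij}-2)(N_{ij}-3)\},\\
\omega_{jk}^2&=\sum_iv_{ijk}^2N_{ij}(N_{ij}-1)^2 .
\end{align*}

\subsection{Technical Assumptions on Model Parameters}

In all assumptions, ``bounded'' means bounded uniformly in the arguments, in
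$j$ and $k$, and in all large $n$.
\begin{itemize}
\item[B1] The design is FR or SR. The curves, the times and the errors form
three independent families, and the vectors $(X_{i1},\ldots,X_{ip})$ are
independent and identically distributed. The lengths $|\T_j|$ and their
reciprocals are bounded.
\item[B2] Each $f_j$ has two derivatives, and $f_j$, $1/f_j$ and $f_j''$ are
bounded.
\item[B3] Each $\mu_j$ has a second derivative, and these are bounded.
\item[B4] Each $\gamma_{jk}$ has second partial derivatives, and these are
bounded.
\end{itemize}

The next two conditions do not appear in \cite{P}. For each estimate, with
subscripts suppressed, put
\[
\rho=\min(q,\ \omega^2/h),\qquad \bar\rho_n=\max\rho .
\]
An unlabelled maximum runs over $j$ in results on means and over $(j,k)$ in
results on covariances.
\begin{itemize}
\item[E1] $\max\{\rho\log(1/h)\}\to0$.
\item[E2] $\sum_n\exp(-c/\bar\rho_n)<\infty$ for every $c>0$.
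\end{itemize}
Note that $\bar\rho_n\log n\to0$ implies E2. A stronger requirement of the same
kind is imposed for a single curve in \cite{IJ}.

\begin{rem}\label{rem:weaker}
These conditions ask less than the argument of \cite{P} needs. Lemmas~2 and~8
there bound the probability of a small denominator by a multiple of
$\exp(-c_0h^2/\omega^2)$. The largest of these bounds has to tend to zero for a
rate in probability, and has to be summable for the Borel--Cantelli lemma to
give an almost sure rate. Since $\rho\le h\cdot\omega^2/h^2$ and $\max h\to0$
in all four theorems, the first property implies E1 and the second implies E2.
Assumption C3 below contains the first property. Assumption D3 does not, since
it controls $\omega^2/h$ rather than $\omega^2/h^2$. Neither contains the
second.
\end{rem}

\section{Mean Estimation}\label{sec:mean}

\subsection{\texorpdfstring{$L^2$}{L2} Convergence}

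Call $W$ sub-exponential with parameter $\theta$ if
$Ee^{\lambda W}\le e^{\lambda^2\theta^2/2}$ for $|\lambda|<1/\theta$, and
sub-Gaussian if this holds for every real $\lambda$. Define
\[
a_\mu(x)=\max_j\{(xq_j)^{1/2}+x\bar w_j/h_j\}.
\]
\begin{itemize}
\item[C1] The $U_{ij}(t)$ are sub-exponential with bounded parameters.
\item[C2] The $\epsilon_{ij\ell}$ are sub-exponential with bounded parameters
and, for each $j$, independent over $(i,\ell)$.
\item[C3] $\max_j\bmj\to0$ and $a_\mu(\log p)\to0$. Moreover,
$\log(p)\max_j\omega_j^2/h_j^2\to0$ in the FR design, and
$\omega_1^2/h_1^2\to0$ in the SR design.
\item[C4] $n^\alpha a_\mu\{\log(p\vee n)\}\min_j\bmj^2\to\infty$ for some
$\alpha>0$.
\end{itemize}

\begin{thm}\label{thm:1}
If A1, B1--B3 and C1--C3 hold, then
\[
\max_j\|\hat\mu_j-\mu_j\|_2
=O_P\Big(\max_j\Big[\bmj^2+\{q_j\log p\}^{1/2}
+\frac{\bar w_j\log p}{\bmj}\Big]\Big).
\]
\end{thm}

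\subsection{Uniform Convergence}

\begin{thm}\label{thm:2}
If A1, A2, B1--B3, C1--C4 and E2 hold, then, with probability one,
\[
\max_j\|\hat\mu_j-\mu_j\|_\infty
=O\Big(\max_j\Big[\bmj^2+\{q_j\log(p\vee n)\}^{1/2}
+\frac{\bar w_j\log(p\vee n)}{\bmj}\Big]\Big).
\]
\end{thm}

\begin{rem}
Condition E2 is redundant if $\log n=O(\log p)$, or if the displayed rate tends
to zero. In both cases $\bar\rho_n\log n\le\max_jq_j\log n\to0$. It is also
redundant, for any $p$, under equal weight per observation,
$w_{ij}=1/\sum_{i'}N_{i'j}$, and under equal weight per subject,
$w_{ij}=1/(nN_{ij})$. For these weights $\omega_j^2\le1/n$, so C3 gives
$\rho_j\le\omega_j(\omega_j/h_j)=o(n^{-1/2})$ uniformly in $j$.
\end{rem}

\section{Covariance Estimation}\label{sec:cov}

\subsection{\texorpdfstring{$L^2$}{L2} Convergence}

Define
$a_\gamma(x)=\max_{j,k}\{(xq_{jk})^{1/2}+x\bar v_{jk}/h_{jk}\}$.
\begin{itemize}
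\item[D1] The $U_{ij}(t)$ are sub-Gaussian with bounded parameters.
\item[D2] The $\epsilon_{ij\ell}$ are sub-Gaussian with bounded parameters. In
the FR design they are all independent. In the SR design the vectors
$(\epsilon_{i1\ell},\ldots,\epsilon_{ip\ell})$ are independent over $(i,\ell)$.
\item[D3] $\max_j\bgj\to0$ and $\log(p)\max_{j,k}q_{jk}\to0$. Moreover,
$\log(p)\max_{j,k}\omega_{jk}^2/h_{jk}\to0$ in the FR design, and
$\omega_{11}^2/h_{11}\to0$ in the SR design.
\item[D4] $n^\alpha a_\gamma\{\log(p\vee n)\}\min_j\bgj^3\to\infty$ for some
$\alpha>0$.
\end{itemize}

\begin{thm}\label{thm:3}
If A1, B1, B2, B4, D1--D3 and E1 hold, then
\[
\max_{j,k}\|\hat\gamma_{jk}-\gamma_{jk}\|_2
=O_P\Big(\max_j\bgj^2+\max_{j,k}\Big[\{q_{jk}\log p\}^{1/2}
+\frac{\bar v_{jk}\log p}{\bgj\bgk}\Big]\Big).
\]
\end{thm}

\begin{rem}
By D3, condition E1 is redundant if $\max\log(1/h)=O(\log p)$. This is so when
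$\log n=O(\log p)$ and the bandwidths exceed a fixed negative power of $n$. The
bandwidths have this property whenever the displayed rate is bounded, because
$\bar v_{jk}\ge1/n$.
\end{rem}

\subsection{Uniform Convergence}

\begin{thm}\label{thm:4}
If A1, A2, B1, B2, B4, D1--D4, E1 and E2 hold, then, with probability one,
\[
\max_{j,k}\|\hat\gamma_{jk}-\gamma_{jk}\|_\infty
=O\Big(\max_j\bgj^2+\max_{j,k}\Big[\{q_{jk}\log(p\vee n)\}^{1/2}
+\frac{\bar v_{jk}\log(p\vee n)}{\bgj\bgk}\Big]\Big).
\]
\end{thm}

\begin{rem}
Both E1 and E2 are redundant if $\log n=O(\log p)$, or if the displayed rate
tends to zero. In either case $\bar\rho_n\log n\to0$, while
$\max\log(1/h)=O(\log n)$ by \eqref{eq:poly} below.
\end{rem}

When $p$ grows very slowly, the added conditions cannot simply be deleted.

\begin{prop}\label{prop:fail}
Each of Theorems~\ref{thm:2}--\ref{thm:4} becomes false if the conditions
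labelled E are removed from it. This holds however the estimators are defined
at points where the minimizer is not unique.
\end{prop}

\section{Discussion}\label{sec:disc}

The rates above are those of \cite{P}. Their specializations to particular
weights and to sparse, dense and ultra-dense sampling are obtained by the
substitutions made there, and are not repeated.

The shorter argument also gives somewhat more. It produces the finite sample
bounds \eqref{eq:final2} and \eqref{eq:finalsup}, and it never differentiates
the design densities. The exponent in the probability of a degenerate fit
improves from order $h^2/\omega^2$ to order at least $h/\omega^2$, at the price
of a factor $1/h$. The reason is that a cell count reflects the small
probability of the cell, which a bound on the whole empirical distribution
function ignores. No attempt is made to improve the last term of each rate, or
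to account for estimated means in the raw covariances.

\section{Technical Details}\label{sec:tech}

Below, $c$ and $C$ are positive constants that may change from line to line.
They depend only on $K$ and on the bounds in B1--B4, C1, C2, D1 and D2. The
sample size is large enough that these bounds apply, and that each bandwidth is
at most $1$ and at most half the length of its interval. The Euclidean norm is
$|\cdot|$.

Bernstein's inequality is used in the following form
\cite[Theorem~2.10]{BLM}. If $W_1,\ldots,W_n$ are independent real random
variables and $\sum_iE|W_i|^\nu\le\frac12\nu!\,\sigma^2\tau^{\nu-2}$ for all
integers $\nu\ge2$, then
\begin{equation}\label{eq:bern}
\Pr\Big\{\Big|\sum_i(W_i-EW_i)\Big|>(2\sigma^2x)^{1/2}+\tau x\Big\}\le2e^{-x},
\qquad x>0 .
\end{equation}

\subsection{A Common Form for the Estimators}\label{ss:common}

Fix one estimate and drop $j$ and $k$. It is a local linear estimate $\hat g$
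of a function $g$ on a box $\D\subset\mathbb{R}^d$. It uses data
$(T_{ia},Y_{ia})$, $a\in I_i$, weights $w_i$ with $\sum_iw_i|I_i|=1$, and
bandwidths $b_1,\ldots,b_d$:
\[
\begin{array}{l|cccccccc}
 & d & g & \D & I_i & T_{ia} & Y_{ia} & w_i & (b_r)\\ \hline
\text{mean} & 1 & \mu_j & \T_j & \{1,\ldots,N_{ij}\} & T_{ij\ell}
 & Y_{ij\ell} & w_{ij} & \bmj\\
\text{covariance} & 2 & \gamma_{jk} & \T_j\times\T_k & \I_{ijk}
 & (T_{ij\ell},T_{ikm}) & Z_{ijk\ell m} & v_{ijk} & (\bgj,\bgk)
\end{array}
\]
Thus $h=\prod_rb_r$. Put $b=\max_rb_r$ and $\bar w=\max_iw_i|I_i|$, and ignore
subjects for which $I_i$ is empty. Different subjects contribute independent
data, and all $T_{ia}$ have the same density, which lies between $c$ and $C$ on
$\D$. Three further facts are needed.

\emph{Noise.} Let $\xi_{ia}=Y_{ia}-g(T_{ia})$, and let $\mathbb{T}$ be the
collection of all times. Then
\begin{equation}\label{eq:noise}
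E(\xi_{ia}\mid\mathbb{T})=0,\qquad
E\{(1+|\xi_{ia}|)^\nu\mid\mathbb{T}\}\le\nu!\,C^\nu,\qquad\nu=1,2,\ldots
\end{equation}
For a mean, $\xi_{ia}$ is conditionally a sum of two centered sub-exponential
variables, each of which has $E|W|^\nu\le\nu!\,C^\nu$. For a covariance,
$Y_{ia}$ is conditionally a product of two sub-Gaussian variables. Each has
$EW^{2\nu}\le\nu!\,C^\nu$, so the Cauchy--Schwarz inequality bounds the moments
of $Y_{ia}$. Its conditional mean is $g(T_{ia})$, since the two errors in it
are independent by the choice of $\I_{ijk}$. Centering and adding $1$ only
change $C$.

\emph{Counts.} Let $B$ be a box whose $r$-th side has length at most $2b_r$,
and let $M_i(B)$ be the number of $a\in I_i$ with $T_{ia}\in B$. Then
\begin{equation}\label{eq:count}
\sum_iw_i^2\,E\{M_i(B)^2\}\le Ch^2q .
\end{equation}
For a mean, $M_i(B)$ is binomial with $N=N_{ij}$ trials, and its second moment
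is at most $C\{Nb+N(N-1)b^2\}$. For a separate pair it is a product of two
independent counts of this type. For a shared pair, expand the square into
terms involving two, three or four distinct times. There are $2N(N-1)$,
$4N(N-1)(N-2)$ and $N(N-1)(N-2)(N-3)$ of them, with expectations at most
$Cb^2$, $Cb^3$ and $Cb^4$. In each case \eqref{eq:count} now follows from the
definition of $q$.

\emph{Smoothness.} By B3 or B4, $\nabla g$ is $C$-Lipschitz. Hence the
remainder $R(t,s)=g(s)-g(t)-\nabla g(t)^\top(s-t)$ satisfies, on $\D$,
\begin{equation}\label{eq:taylor}
|R(t,s)|\le C|s-t|^2,\qquad |R(t,s)-R(t',s)|\le C|t-t'| .
\end{equation}
The second bound holds because the difference equals
$R(t,t')+\{\nabla g(t')-\nabla g(t)\}^\top(s-t')$.

For $u\in\mathbb{R}^d$ put $z(u)=(1,u_1,\ldots,u_d)^\top$ and
$\KK(u)=\prod_rK(u_r)$. For $t\in\D$, let $u_{ia}$ have coordinates
$(T_{ia}-t)_r/b_r$, and define
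\begin{align*}
S(t)&=h^{-1}\sum_iw_i\sum_{a\in I_i}\KK(u_{ia})\,z(u_{ia})z(u_{ia})^\top,\\
V(t)&=h^{-1}\sum_iw_i\sum_{a\in I_i}\KK(u_{ia})\,z(u_{ia})
\{\xi_{ia}+R(t,T_{ia})\}.
\end{align*}
Subtracting the tangent plane of $g$ at $t$ turns the responses into
$\xi_{ia}+R(t,T_{ia})$ and lowers the fitted intercept by $g(t)$. So if $S(t)$
is positive definite, the minimizer is unique, and the normal equations show
that $\hat g(t)-g(t)$ is the first coordinate of $S(t)^{-1}V(t)$. Therefore
\begin{equation}\label{eq:basic}
|\hat g(t)-g(t)|\le|V(t)|\big/\lambda_{\min}\{S(t)\}.
\end{equation}

\subsection{Auxiliary Lemmas}\label{ss:lemmas}

Both lemmas refer to the setting of Section~\ref{ss:common} and assume A1.

\begin{lma}\label{lma:S}
With probability at least $1-Ch^{-1}e^{-c/\rho}$, one has
$\lambda_{\min}\{S(t)\}\ge c$ for all $t\in\D$.
\end{lma}

\begin{proof}
\emph{Reduction to cells.} By A1, $K$ has at most countably many
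discontinuities, so it is positive at some continuity point in $(0,1)$. By
symmetry there are $\kappa,\delta>0$ and an interval $J\subset(0,1)$ of length
$4\delta$ such that $K\ge\kappa$ on $J\cup(-J)$. Cut the $r$-th side of $\D$
into equal intervals of length between $\delta b_r/2$ and $\delta b_r$. This
divides $\D$ into at most $C/h$ cells. Give each cell $B$ the weight
$H(B)=\sum_iw_iM_i(B)$.

Fix $t\in\D$. One of the intervals $t_r\pm b_rJ$ lies in the $r$-th side of
$\D$, and it contains three consecutive grid intervals. In the coordinates $u$
there is thus a block of $3^d$ cells in $[-1,1]^d$ on which $\KK\ge\kappa^d$.
Its cells have sides at least $\delta/2$. Call its center $u^*$.

Let $\beta=(\beta_0,\ldots,\beta_d)^\top$ be a unit vector, with its sign
chosen so that $A=\beta^\top z(u^*)\ge0$. Put $A'=\sum_{r\ge1}|\beta_r|$, and
note that $1\le|\beta_0|+A'\le A+2A'$. On the corner cell of the block in the
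direction given by the signs of $\beta_1,\ldots,\beta_d$,
\[
\beta^\top z(u)\ge A+\delta A'/4\ge\delta/8 .
\]
All terms of $\beta^\top S(t)\beta$ are nonnegative. Keeping only those from
this cell gives
\begin{equation}\label{eq:cells}
\inf_{t\in\D}\lambda_{\min}\{S(t)\}\ge\kappa^d(\delta/8)^2\,h^{-1}\min_BH(B).
\end{equation}

\emph{The weight of one cell.} Fix $B$ and write $H=H(B)$. Its mean is
$\pi=\Pr(T_{ia}\in B)\in[ch,Ch]$. For independent variables $W_l\ge0$ whose
means add up to $\pi$, the inequality $e^{-y}\le1-y+y^2/2$ for $y\ge0$ gives
\begin{equation}\label{eq:lower}
E\exp\Big(-\lambda\sum_lW_l\Big)
\le\exp\Big(-\lambda\pi+\frac{\lambda^2}{2}\sum_lEW_l^2\Big),\qquad\lambda>0 .
\end{equation}
This is applied once for each term in $\rho=\min(q,\omega^2/h)$. First take the
variables $w_iM_i(B)$. By \eqref{eq:count}, their second moments add up to at
most $Ch^2q$.

Next, independently of the data, select in each $I_i$ a uniformly random set of
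$L_i$ indices, no two of which involve the same observation time. Here $L_i$ is
$N_{ij}$ for a mean, $\min(N_{ij},N_{ik})$ for a separate pair, and
$\lfloor N_{ij}/2\rfloor$ for a shared pair. By symmetry, each index is
selected with probability $L_i/|I_i|$. Hence
\[
H'=\sum_i\frac{w_i|I_i|}{L_i}\sum_{a\ \mathrm{selected}}\mathbf{1}(T_{ia}\in B)
\]
has $E(H'\mid\mathbb{T})=H$, and $Ee^{-\lambda H}\le Ee^{-\lambda H'}$ by
Jensen's inequality. Given the selection, the terms of $H'$ are independent.
Their means add up to $\pi$, and their second moments to
$\pi\sum_iw_i^2|I_i|^2/L_i\le3\pi\omega^2\le Ch\omega^2$.

The better of the two applications of \eqref{eq:lower} gives
$Ee^{-\lambda H}\le\exp(-\lambda\pi+C\lambda^2h^2\rho)$. Markov's inequality
with $\lambda=\pi/(4Ch^2\rho)$ yields
\[
\Pr(H\le\pi/2)\le\exp\{-\pi^2/(16Ch^2\rho)\}\le e^{-c/\rho}.
\]
Sum over the cells and use \eqref{eq:cells}.
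\end{proof}

\begin{lma}\label{lma:V}
Let $\Delta(x)=b^2+(qx)^{1/2}+\bar wx/h$. For every $x\ge1$,
\[
\Pr\{\|V\|_2>C\Delta(x)\}\le Ce^{-x}.
\]
If A2 holds, then also
\[
\Pr\big[\|V\|_\infty>C\Delta\{x+\log(1/h)\}\big]\le Ce^{-x}.
\]
\end{lma}

\begin{proof}
\emph{One location.} Fix $t$, let $B=\prod_r[t_r-b_r,t_r+b_r]$, and let $V_i$
be the contribution of subject $i$ to $V(t)$. The function $\KK z$ is bounded,
and only points $T_{ia}\in B$ contribute. Since $\Pr(T_{ia}\in B)\le Ch$,
\eqref{eq:noise} and \eqref{eq:taylor} give
\[
|EV(t)|\le Cb^2,\qquad
|V_i|\le Ch^{-1}w_i\sum_{a:\,T_{ia}\in B}(1+|\xi_{ia}|).
\]
Apply Minkowski's inequality conditionally on $\mathbb{T}$, together with
\eqref{eq:noise}. Then use $w_iM_i(B)\le\bar w$ and \eqref{eq:count}. For
$\nu\ge2$ this gives
\[
\sum_iE|V_i|^\nu\le\nu!\,C^\nu\sum_iE\big[\{w_iM_i(B)/h\}^\nu\big]
\le\nu!\,C^\nu q\,(\bar w/h)^{\nu-2}.
\]
Applying \eqref{eq:bern} to each of the $d+1\le3$ coordinates produces a
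constant $C_0$ such that
\begin{equation}\label{eq:point}
\Pr\{|V(t)|>C_0\Delta(x)\}\le6e^{-x},\qquad t\in\D,\ x>0 .
\end{equation}

\emph{The $L^2$ norm.} Put $W(t)=|V(t)|/\{C_0\Delta(x)\}$. For $y\ge1$ one has
$\Delta(xy)\le y\Delta(x)$, so $\Pr\{W(t)>y\}\le6e^{-xy}$. Thus
\[
E\big[\{W(t)^2-1\}_+\big]\le\int_1^\infty12ye^{-xy}\,\mathrm{d}y\le24e^{-x}.
\]
By Fubini's theorem and Markov's inequality, the average of $(W^2-1)_+$ over
$\D$ exceeds $1$ with probability at most $24e^{-x}$. Otherwise
$\|W\|_2^2\le2\operatorname{vol}(\D)\le C$.

\emph{The supremum norm.} Under A2, $\KK z$ is Lipschitz on $\mathbb{R}^d$. By
\eqref{eq:taylor} and $b_r\ge h$, the map $t\mapsto V(t)$ is Lipschitz with
constant
\[
\Lambda=Ch^{-2}\sum_iw_i\sum_{a\in I_i}(1+|\xi_{ia}|),
\qquad\text{where}\quad E\Lambda\le Ch^{-2}.
\]
Let $\eta=h^4e^{-x}$. Since $b\ge h$, Markov's inequality gives
$\Pr(\Lambda\eta>b^2)\le Ce^{-x}$. Take an $\eta$-net of $\D$ with at most
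$C\eta^{-2}=Ch^{-8}e^{2x}$ points. At each of them apply \eqref{eq:point} with
$3x+8\log(1/h)$ in place of $x$. Outside an event of probability at most
$Ce^{-x}$, it follows that
$\|V\|_\infty\le8C_0\Delta\{x+\log(1/h)\}+b^2$.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:1}--\ref{thm:4}}\label{ss:proofs}

\begin{proof}
By \eqref{eq:basic} and the two lemmas, for $x\ge1$ each of the bounds
\begin{align}
\|\hat g-g\|_2&\le C\Delta(x),\label{eq:final2}\\
\|\hat g-g\|_\infty&\le C\Delta\{x+\log(1/h)\}\qquad\text{(under A2)}
\label{eq:finalsup}
\end{align}
holds outside an event of probability at most $Ce^{-x}+Ch^{-1}e^{-c/\rho}$.

Condition E1 is assumed in Theorems~\ref{thm:3} and~\ref{thm:4}. In
Theorems~\ref{thm:1} and~\ref{thm:2} it follows from C3, because
$\rho\log(1/h)\le(\omega^2/h^2)\,h\log(1/h)$. Also
$\bar\rho_n\log p\le\max q\log p\to0$ by C3 or D3, in either design. Hence
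$\log(p^2/h)\le c/(2\rho)$ for all the estimates once $n$ is large. There are
at most $p^2$ estimates. So each of \eqref{eq:final2} and \eqref{eq:finalsup}
holds for all of them at once, outside an event of probability at most
\begin{equation}\label{eq:total}
Cp^2e^{-x}+C\exp\{-c/(2\bar\rho_n)\}.
\end{equation}
For $x=3\log p$ this tends to zero, and \eqref{eq:final2} gives
Theorems~\ref{thm:1} and~\ref{thm:3}.

For the uniform rates, let $b_*$ be the smallest of the $p$ bandwidths in use.
For large $n$ one has $q\le1$, $\bar w\le1$, $h\ge b_*^d$ and
$\log(p\vee n)\le n$. The expression that diverges in C4 or D4 is therefore at
most $n^\alpha\cdot2nb_*^{-d}\cdot b_*^{d+1}=2n^{\alpha+1}b_*$. Consequently
\begin{equation}\label{eq:poly}
\max\log(1/h)=O(\log n).
\end{equation}
Take $x=4\log(p\vee n)$. Then $x+\log(1/h)=O\{\log(p\vee n)\}$ uniformly over
the estimates. Moreover \eqref{eq:total} is summable, by $p^2e^{-x}\le n^{-2}$
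and E2. The Borel--Cantelli lemma and \eqref{eq:finalsup} give
Theorems~\ref{thm:2} and~\ref{thm:4}.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:fail}}\label{ss:examples}

\begin{proof}
Use the SR design on $[0,1]$ with density $f(t)=t+1/2$, and the kernel
$K(u)=\frac34(1-u^2)_+$. Let all curves be zero, and let the errors be
independent symmetric signs. The data come from one infinite sequence of
subjects. Assumptions A1, A2, B1--B4, C1, C2, D1 and D2 hold, and every target
function is zero.

\emph{Theorems~\ref{thm:3} and~\ref{thm:4}.} Take two times per subject,
weights $1/(2n)$, $p=\lceil\log n\rceil$, and a bandwidth $b$ with
$nb^2=(\log n)^{1/2}$. Then $q=\omega^2/h=1/(2nb^2)$, so D3 and D4 hold. Both
asserted rates are $O(\log n)$.

Each subject has at most one design point in $(0,\frac12)\times(\frac12,1)$,
and its response is a symmetric sign. Place in this region a number of order
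$b^{-2}$ of disjoint squares of side $4b$. A subject hits a given square with
probability of order $b^2$, so the square contains exactly three points with
probability $n^{-o(1)}$. The number $G$ of such squares has mean $n^{1-o(1)}$.
Changing one subject changes $G$ by at most $2$, so
$\operatorname{Var}(G)\le n$ by the Efron--Stein inequality
\cite[Corollary~3.2]{BLM}. Chebyshev's inequality gives
$\Pr(G\ge n^{0.9})\to1$.

Call such a square \emph{bad} if both of the following hold.
\begin{itemize}
\item Two of its points have response $1$ and lie within $b/4$ of its center.
\item The third has response $-1$, lies within $b/2$ of the center, and is at a
positive distance at most $bn^{-2/3}$ from the line through the other two.
\end{itemize}
Condition on which subjects fall in which squares. The points are then
independent, with densities of order $b^{-2}$ on their squares. So the $G$
squares are bad independently, each with probability at least $cn^{-2/3}$.
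Hence a bad square exists with probability tending to one.

On the disc of radius $b/4$ about the center of a bad square, exactly its three
points receive positive kernel weight. There $\hat\gamma_{11}$ is uniquely
defined and equals their affine interpolant, whose gradient has length at least
$2n^{2/3}/b$. The $L^2$ norm of an affine function on this disc is at least
$cb^2$ times the length of its gradient. Thus
\[
\|\hat\gamma_{11}\|_\infty\ge\|\hat\gamma_{11}\|_2\ge cbn^{2/3}\ge cn^{1/6}
\]
with probability tending to one, which contradicts both conclusions.

\emph{Theorem~\ref{thm:2}.} Take one time per subject,
$p=L=\lceil(\log n)^{1/2}\rceil$, $b=L^{-1/4}$, and
\[
w_i=(1-\zeta_n)L^{-1}\mathbf{1}(i>n-L)+\zeta_n/n,\qquad0<\zeta_n<1 .
\]
Whatever $\zeta_n$ is, $1/n\le\omega^2\le\bar w\le1/L$. So C3 and C4 hold, and
the asserted rate is $O(\log n)$.

Let $A_n$ be the event that exactly two of the last $L$ subjects have times in
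$[0,b]$, that these times are distinct points of $[b/4,b/2]$ at most
$bn^{-1/3}$ apart, and that the two responses on the first curve are opposite.
Then $\Pr(A_n)\ge cb^2n^{-1/3}(1-Cb)^L=n^{-1/3-o(1)}$. For large $m$ the events
$A_{m^2}$ involve disjoint sets of subjects, and their probabilities have
infinite sum. Almost surely, infinitely many of them occur.

On $A_n$, as $\zeta_n\downarrow0$ with $n$ fixed, $\hat\mu_1(0)$ tends to the
value at $0$ of the line through these two observations. That value has modulus
at least $n^{1/3}/2$. Choose the deterministic number $\zeta_n$ so small that
$\Pr\{A_n,\ |\hat\mu_1(0)|<n^{1/3}/4\}\le n^{-2}$. Then, almost surely,
$|\hat\mu_1(0)|\ge n^{1/3}/4$ infinitely often, which contradicts the
conclusion.
\end{proof}

\end{document}
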